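# Worst-Case Analysis of Simulation Inputs: Near-Optimal Computation and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Worst-case analysis of input uncertainty optimizes a simulated performance measure over a convex set of input distributions. The objective is non-convex and can only be sampled. We determine, up to logarithmic factors, how many replications are needed to bring the Frank-Wolfe (FW) gap below $\epsilon$. With $N$ support points and $T$ input variates per replication, the answer is $\min\{NT^2,(NT)^{3/2}\}/\epsilon^3$. The upper bound needs only a bounded output. It is attained from any feasible starting point by an FW scheme that follows lower confidence bounds on the gradient. The lower bound holds for all algorithms, already for one input model under moment constraints, once $N$ and $T$ exceed a polylogarithmic threshold. Under the assumptions that give the local rate $W^{-1/6+o(1)}$ of Ghosh and Lam after $W$ replications, our scheme finds the exact optimizer with probability $1-\exp(-W^{1-o(1)})$.

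## 1. Introduction

When the input distributions of a simulation model are only partly known, the output can be bounded by optimizing over all distributions consistent with what is known. Once the inputs are placed on finite supports, this leads to

$$\min_{p\in\mathcal U}Z(p),\qquad Z(p)=E_p[h(X)]. \tag{1}$$

Here $X$ is the input path, $h$ is the simulated output, and the uncertainty set $\mathcal U$ is given by, for instance, moment or divergence constraints. The maximization problem is obtained by changing the sign of $h$.

Ghosh and Lam (2019) developed this formulation and solved it by Frank-Wolfe stochastic approximation (FWSA). Their main rate result (Theorem 5 and Corollary 1) gives an error of order $W^{-1/6+o(1)}$ after $W$ replications. It is local, and it requires a unique stationary point, a Lipschitz subproblem solution, and angle and non-degeneracy conditions on the gradient. Two features of (1) make a better guarantee difficult to obtain.

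**Example 1 (Vanishing weights).** Under a mean constraint, the extreme points of $\mathcal U$ have at most two atoms, so FW iterations push most weights toward zero. The likelihood ratio score for a weight $p_j$ has second moment $T(1-p_j)/p_j$. Gradient estimation thus becomes noisier as the algorithm advances. ∎

**Example 2 (Long paths and fine supports).** One queueing experiment of Ghosh and Lam uses 500 variates per path and 100 support points. Their discretization guarantee has an error of order $N^{-1/2}$ with $N$ points, so $N$ must grow with the desired accuracy. A useful rate should therefore account for $N$ and $T$ as well as $\epsilon$. ∎

### 1.1. Our Contributions

Let

$$\Phi(N,T,\epsilon)=\frac{\min\{NT^2,\ (NT)^{3/2}\}}{\epsilon^3}.$$

Our first contribution (Theorem 1) is an algorithm that reaches FW gap $\epsilon$ with probability $1-\delta$ using $O(\Phi\log(2NT/(\epsilon\delta)))$ replications. The guarantee is global and non-asymptotic, and it covers every bounded $h$ and every compact convex $\mathcal U$. The algorithm solves the same type of linear subproblem as FWSA.

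Second, we prove that no algorithm can improve on $\Phi$ by more than a polylogarithmic factor (Theorem 2). This holds even if the algorithm may choose each input path itself. The rate is therefore tight in all three parameters at once.

Third, we return to the assumptions of Ghosh and Lam. We show that they make the subproblem solution constant near the optimum, so that their polynomial rate can be replaced by exact recovery (Theorem 3).

### 1.2. Literature Review

*Optimization over input distributions.* Later work on problems like (1) treats input calibration (Goeva et al. 2019), gradient estimation from outputs alone (Lam and Zhang 2021), and FW recursions on spaces of measures (Yu et al. 2024). We know of no earlier minimax rate for (1).

*Non-convex stochastic optimization.* Reddi et al. (2016) obtained an $O(\epsilon^{-4})$ sample bound for the FW gap. The recursive estimators of Nguyen et al. (2017) and Fang et al. (2018) lowered this to $O(\epsilon^{-3})$ (Shen et al. 2019, Yurtsever et al. 2019).

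The closest upper bounds allow the sampling law to depend on the decision. These are the $O(\epsilon^{-3})$ bounds of Hassani et al. (2020) and Zhang et al. (2020) for FW, and of Paczolay et al. (2026) for policy gradients. They assume that the score or its moments are uniformly bounded, which fails in Example 1. Cesani et al. (2026) obtain a faster rate under gradient domination, which we do not assume. When every input is drawn once and is unconstrained, (1) is an identical-interest game. For such games Song et al. (2022) give an upper bound of order $\epsilon^{-3}$, and a lower bound of order $\epsilon^{-2}$ for pure equilibria.

The exponent 3 in our upper bound is thus familiar from other settings. What is new is its validity up to the boundary of the simplex, the optimal dependence on $N$ and $T$, and the matching lower bound.

*Lower bounds.* Arjevani et al. (2023) prove lower bounds for stochastic gradient oracles, and Buzaglo and Kornowski (2026) do so for the FW gap. Both use dimensions polynomial in $1/\epsilon$, and their oracles are not simulators of the form (1). Paczolay et al. (2026) prove an $\Omega(\epsilon^{-3})$ bound when trajectories are hidden from the algorithm, and note that it does not cover observed trajectories. In Theorem 2 the paths may be observed or even chosen, and the dimension may be polylogarithmic in $1/\epsilon$.

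*Techniques we borrow.* Besides recursive estimation, we use defensive importance sampling (Hesterberg 1995, Owen and Zhou 2000), which Paczolay et al. (2026) also combine with recursion. We use truncated averages in the manner of Catoni (2012). Confidence bounds inside FW appear in Berthet and Perchet (2017) for convex problems, and our square-root potential comes from the bandit literature (Audibert and Bubeck 2009). The lower bound combines a progress argument like that of Arjevani et al. (2023) with the change of measure of Auer et al. (2002). Its recursive structure is in the spirit of Klee and Minty (1972) and Schurr and Szabó (2004).

## 2. Formulation and Assumptions

There are $m$ independent input models. Model $i$ has $n^i$ support points, and a path $X$ contains $T^i\ge1$ i.i.d. draws from it. Put $N=\sum_i n^i$ and $T=\sum_iT^i$. (Ghosh and Lam use $T$ for the maximum of the $T^i$.)

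We number all support points $j=1,\dots,N$ and write $T_j=T^i$ when $j$ belongs to model $i$. A vector $v\in\mathbb R^N$ has one block $v^i$ for each model, and $v^{[j]}$ denotes $v$ with every block set to zero except the one containing $j$. The product of the probability simplices is $\mathcal P$. Absolute values and inequalities of vectors are componentwise, $e_j$ is the $j$th unit vector, and $'$ denotes transpose.

**Assumption 1.** The set $\mathcal U\subset\mathcal P$ is nonempty, compact and convex, and $|h|\le1$.

A *replication* is one evaluation of $h$ on a path selected by the algorithm. The algorithm knows $\mathcal U$, but learns about $h$ only through replications.

Since $Z$ is a polynomial, the derivatives

$$\psi_j(p)=\frac{d}{dz}Z\big(p+z(e_j-p^{[j]})\big)\Big|_{z=0}$$

exist on all of $\mathcal P$. By the chain rule, $\psi(p)'(q-p)=\nabla Z(p)'(q-p)$ for $p,q\in\mathcal P$. The FW gap is

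$$g(p)=\max_{q\in\mathcal U}\psi(p)'(p-q).$$

It is continuous and vanishes exactly at the stationary points of (1). When $Z$ is convex, it also bounds the optimality gap.

## 3. Gradient Estimation via Defensive Likelihood Ratios

We simulate from a slightly enlarged version of $p$. Given $u\ge0$ with $\sum_jT_ju_j\le1$, let $s_j=1/(NT_j)+u_j$ and define $\pi=\pi(p,u)$ by

$$\pi^i=\frac{p^i+s^i}{1+\|s^i\|_1}.$$

This distribution need not lie in $\mathcal U$. Because $\sum_jT_js_j\le2$, we have

$$\pi_j\ge\frac{r_j(p)+T_ju_j}{3T_j},\qquad\text{where } r_j(p)=T_jp_j+\frac1N. \tag{2}$$

For $X$ drawn under $\pi$, let $L_q(X)$ be the product of $q_j/\pi_j$ over all $T$ draws $j$ in $X$. Define

$$Y_j(q)=h(X)\,\frac{d}{dz}L_{q+z(e_j-q^{[j]})}(X)\Big|_{z=0}.$$

If $q_j>0$ and $j$ occurs $a_j$ times in $X$, then $Y_j(q)=h(X)L_q(X)(a_j/q_j-T_j)$. This is the estimator of Ghosh and Lam multiplied by an importance weight. Since $E_\pi[hL_q]=Z(q)$, we have $E_\pi Y_j(q)=\psi_j(q)$.

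Write $\|v\|_\pi^2=\sum_jT_j|v_j|^2/\pi_j$.

**Lemma 1.** *Let $C_0=16e^{16}$ and $\pi=\pi(p,u)$. Then $E_\pi Y_j(p)^2\le C_0T_j/\pi_j$. If $p+\Delta\in\mathcal P$ and $\|\Delta\|_\pi\le1/2$, then also*

$$E_\pi\big(Y_j(p+\Delta)-Y_j(p)\big)^2\le C_0\|\Delta\|_\pi^2\,\frac{T_j}{\pi_j},$$

$$|Z(p+\Delta)-Z(p)-\psi(p)'\Delta|\le C_0\|\Delta\|_\pi^2.$$

All proofs are in the Appendix. We have not optimized absolute constants.

## 4. Frank-Wolfe Approximation with Confidence Bounds

### 4.1. Description of the Algorithm

For $\epsilon,\delta\in(0,1)$, set

$$\mu=\frac{\epsilon}{16\sqrt{NT}},\qquad \eta=\frac{\mu^2}{12C_0},\qquad A=\min\Big\{\frac{4T}{\epsilon},\frac1\mu\Big\},\qquad K=\Big\lceil\frac7\eta\Big\rceil,$$

$$I=\Big\lfloor\frac1{A\eta}\Big\rfloor,\qquad \lambda=\log\frac{2NK}{\delta},\qquad B=\frac{400C_0\lambda}{\mu^2}.$$

We estimate $\psi_j(p)$ to within

$$t_j(p)=\frac{\mu T_j}{\sqrt{r_j(p)}}.$$

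Thus we accept a large error at a support point of small weight. The subproblem uses the lower confidence bound $\hat\psi-t$. A poorly estimated point that might be useful then gains weight, which in turn makes it easier to estimate.

For each $j$, the algorithm stores the value $\bar r_j$ that $r_j$ had when $\hat\psi_j$ was last refreshed. Put $\bar t_j=\mu T_j/\sqrt{\bar r_j}$ and $\theta_j=\bar t_j/(4\lambda)$. The *truncated average* of $R$ observations for coordinate $j$ is formed by dividing each by $R$, truncating each quotient to $[-\theta_j,\theta_j]$, and summing.

**Algorithm 1.** Start from any $p\in\mathcal U$. For $k=0,\dots,K-1$, perform the following steps, using fresh paths for each batch.

1. **Refresh.**
   - If $I$ divides $k$, set $\bar r_j=r_j(p)$ for all $j$. Draw $\lceil B\rceil$ paths under $\pi(p,0)$, and set every $\hat\psi_j$ to the truncated average of $Y_j(p)$.
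   - Otherwise, treat each $j$ with $r_j(p)\notin[\bar r_j/2,2\bar r_j]$ separately. Set $\bar r_j=r_j(p)$, draw $\lceil B\bar r_j/(1+\bar r_j)\rceil$ paths under $\pi(p,e_j/T_j)$, and set $\hat\psi_j$ to the truncated average of $Y_j(p)$.
2. **Solve.** With $t=t(p)$, find $q\in\arg\min_{\tilde q\in\mathcal U}(\hat\psi-t)'\tilde q$. If $(\hat\psi-t)'(p-q)\le3\epsilon/4$, stop and return $p$.
3. **Choose the step.** Set $\Delta=\gamma(q-p)$, where $\gamma=\eta/(\epsilon/2+t'|q-p|)$.
4. **Update.** Draw $\lceil BA\eta\rceil$ paths under $\pi\big(p,\,|\Delta|/\sum_jT_j|\Delta_j|\big)$. Add to each $\hat\psi_j$ the truncated average of $Y_j(p+\Delta)-Y_j(p)$. Replace $p$ by $p+\Delta$.

If the loop ends without stopping, return $p$.

### 4.2. Solving the Subproblem

Step 2 minimizes a linear function over $\mathcal U$. Under moment constraints it is a linear program. For divergence neighborhoods, Propositions 3 and 4 of Ghosh and Lam (2019) apply, since they allow an arbitrary coefficient vector. At most $K=O(NT/\epsilon^2)$ subproblems are solved. All iterates are feasible because $\gamma\le2\eta/\epsilon\le1$.

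## 5. Theoretical Guarantees

### 5.1. Global Convergence Rate

The analysis rests on two facts. The first is that the confidence bounds remain valid along the whole trajectory.

**Lemma 2.** *With probability at least $1-\delta$, the inequality $|\hat\psi-\psi(p)|\le t(p)$ holds at every execution of Step 2.*

The second concerns the potential

$$F(p)=Z(p)-6\mu\sum_j\sqrt{r_j(p)}.$$

A step may increase $Z$, but it must decrease $F$.

**Lemma 3.** *Suppose $|\hat\psi-\psi(p)|\le t(p)$ at Step 2. If the algorithm stops there, then $g(p)\le\epsilon$. Otherwise $F(p+\Delta)\le F(p)-\eta/2$.*

**Theorem 1.** *Under Assumption 1, Algorithm 1 always uses at most*

$$C\,\frac{\min\{NT^2,(NT)^{3/2}\}}{\epsilon^3}\,\log\frac{2NT}{\epsilon\delta}$$

*replications, where $C$ is an absolute constant. With probability at least $1-\delta$, it stops at Step 2 and returns $p\in\mathcal U$ with $g(p)\le\epsilon$.*

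The bound does not involve the number of input models, the geometry of $\mathcal U$, or the smallest weight of any iterate.

### 5.2. A Matching Lower Bound

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $N,T\ge2$, $\epsilon\in(0,1)$ and $\Lambda=\log(NT/\epsilon)$, and suppose that*

$$\min\{N,T\}\ge C\Lambda^3,\qquad \epsilon\le\frac1{C\Lambda}.$$

*There is a single input model, with at most $N$ support points and at most $T$ draws, and a set $\mathcal U$ defined by moment constraints, such that the following holds. For every randomized algorithm using at most*

$$\frac{\min\{NT^2,(NT)^{3/2}\}}{C\Lambda^8\,\epsilon^3}$$

*replications, there is an $h$ with $|h|\le1$ on which the algorithm returns $p\in\mathcal U$ with $g(p)\le\epsilon$ with probability at most $1/4$.*

We make three remarks.

1. In the range of Theorem 2, the minimax number of replications lies between $\Phi/(C\Lambda^8)$ and $C\Phi\Lambda$.
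2. One may take $N=T=O(\log^3(1/\epsilon))$. Hence no algorithm has worst-case effort $\mathrm{poly}(N,T)\,\epsilon^{-a}$ for any $a<3$.
3. Some lower limit on the problem size is necessary, because $N^T$ replications reveal $h$ completely.

The hard instance hides a long sequence of keys, each a small set of support points. Finding one key exposes a faint signal about the next. The output is designed so that the FW gap stays large until the last key has been found.

### 5.3. Exact Recovery under Local Regularity

Assumptions 3–6 of Ghosh and Lam (2019) imply the following.

**Assumption 2.**

(a) Problem (1) has a unique minimizer $p^*$, and $p^*$ is the only zero of $g$.

(b) On a ball around $\psi(p^*)$, there is a Lipschitz selection $v(\xi)\in\arg\min_{q\in\mathcal U}\xi'q$.

(c) For some $c_*>0$, every $p\in\mathcal U$ admits $q(p)\in\arg\min_{q\in\mathcal U}\psi(p)'q$ with $g(p)\ge c_*\|q(p)-p\|_2$.

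**Theorem 3.** *Under Assumptions 1 and 2, there is an instance-dependent $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, the last subproblem solution $q$ of Algorithm 1 equals $p^*$ with probability at least $1-\delta$.*

*In particular, take $\epsilon=1/\log W$ and $\delta=\exp(-W/\log^4W)$. For all sufficiently large $W$, at most $W$ replications are used and*

$$P(q\ne p^*)\le\exp(-W/\log^4W).$$

The proof also shows that these assumptions are restrictive: they force $p^*$ to be a corner of $\mathcal U$. Theorem 1 has no such limitation.

## 6. Conclusion

We have identified, up to logarithmic factors, the simulation effort needed to find an approximately stationary point in worst-case input analysis. Without further assumptions, the guarantee concerns stationarity and not global optimality. Our results are theoretical, and the constants in Algorithm 1 would need tuning in practice. It remains open to close the logarithmic gap between Theorems 1 and 2, and to treat dependent input sequences.

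## References

- Arjevani Y, Carmon Y, Duchi JC, Foster DJ, Srebro N, Woodworth B (2023) Lower bounds for non-convex stochastic optimization. *Math. Programming* 199.
- Audibert J-Y, Bubeck S (2009) Minimax policies for adversarial and stochastic bandits. *COLT*.
- Auer P, Cesa-Bianchi N, Freund Y, Schapire RE (2002) The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32.
- Berthet Q, Perchet V (2017) Fast rates for bandit optimization with upper-confidence Frank-Wolfe. arXiv:1702.06917.
- Buzaglo G, Kornowski G (2026) Optimal algorithms for nonsmooth nonconvex stochastic optimization with constraints. arXiv:2610.13787.
- Catoni O (2012) Challenging the empirical mean and empirical variance: A deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48.
- Cesani L, Papini M, Restelli M (2026) Variance-reduced policy gradient is nearly minimax-optimal. arXiv:2610.13692.
- Fang C, Li CJ, Lin Z, Zhang T (2018) SPIDER: Near-optimal non-convex optimization via stochastic path-integrated differential estimator. *NeurIPS*.
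- Ghosh S, Lam H (2019) Robust analysis in stochastic simulation: Computation and performance guarantees. *Oper. Res.* 67:232–249. arXiv:1507.05609.
- Goeva A, Lam H, Qian H, Zhang B (2019) Optimization-based calibration of simulation input models. *Oper. Res.* 67.
- Hassani H, Karbasi A, Mokhtari A, Shen Z (2020) Stochastic conditional gradient++. *SIAM J. Optim.* 30.
- Hesterberg T (1995) Weighted average importance sampling and defensive mixture distributions. *Technometrics* 37.
- Klee V, Minty GJ (1972) How good is the simplex algorithm? *Inequalities III*.
- Lam H, Zhang J (2021) Distributionally constrained black-box stochastic gradient estimation and optimization. arXiv:2105.09177.
- Nguyen LM, Liu J, Scheinberg K, Takáč M (2017) SARAH: A novel method for machine learning problems using stochastic recursive gradient. *ICML*.
- Owen A, Zhou Y (2000) Safe and effective importance sampling. *J. Amer. Statist. Assoc.* 95.
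- Paczolay G, Papini M, Metelli AM, Harmati I, Restelli M (2026) Sample complexity of variance-reduced policy gradient: Weaker assumptions and lower bounds. arXiv:2610.03165.
- Reddi SJ, Sra S, Póczos B, Smola A (2016) Stochastic Frank-Wolfe methods for nonconvex optimization. *Allerton*.
- Schurr I, Szabó T (2004) Finding the sink takes some time. *Discrete Comput. Geom.* 31.
- Shen Z, Fang C, Zhao P, Huang J, Qian H (2019) Complexities in projection-free stochastic non-convex minimization. *AISTATS*.
- Song Z, Mei S, Bai Y (2022) When can we learn general-sum Markov games with a large number of players sample-efficiently? *ICLR*. arXiv:2110.04184.
- Yu D, Henderson SG, Pasupathy R (2024) Deterministic and stochastic Frank-Wolfe recursion on probability spaces. arXiv:2407.00307.
- Yurtsever A, Sra S, Cevher V (2019) Conditional gradient methods via stochastic path-integrated differential estimator. *ICML*.
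- Zhang M, Shen Z, Mokhtari A, Hassani H, Karbasi A (2020) One sample stochastic Frank-Wolfe. *AISTATS*. arXiv:1910.04322.

## Appendix: Technical Proofs

### Proof of Lemma 1

Let $q$ be a complex vector whose blocks each sum to one. By independence,

$$E_\pi|L_q|^2=\prod_i\Big(1+\sum_{j\text{ in model }i}\frac{|q_j-\pi_j|^2}{\pi_j}\Big)^{T^i}\le\exp\big(\|q-\pi\|_\pi^2\big). \tag{3}$$

Within block $i$ we have $\sum_jp_j^2/\pi_j\le1+\|s^i\|_1\le3$. Consequently

$$\|p-\pi\|_\pi^2\le\sum_iT^i\|s^i\|_1\le2,\qquad \|e_j-p^{[j]}\|_\pi^2\le T_j\Big(\frac1{\pi_j}+3\Big)\le\frac{4T_j}{\pi_j}.$$

Put $z_0=\frac12\sqrt{\pi_j/T_j}\le\frac12$, and for complex $y,z$ let

$$q(y,z)=p+y\Delta+z\big(e_j-p^{[j]}-y\Delta^{[j]}\big).$$

If $|y|\,\|\Delta\|_\pi\le1$ and $|z|\le z_0$, then $\|q(y,z)-\pi\|_\pi\le\sqrt2+1+1+\frac12<4$. By (3), the polynomial

$$hL_{q(y,z)}=\sum_{k,l}c_{kl}(X)\,y^kz^l$$

has $L^2(\pi)$ norm at most $e^8$ on this region. Cauchy's integral formula gives

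$$\|c_{kl}\|_{L^2(\pi)}\le e^8\|\Delta\|_\pi^k\,z_0^{-l}.$$

The first claim follows from $Y_j(p)=c_{01}$, taking $\Delta=0$. For the other two, observe that

$$Y_j(p+\Delta)-Y_j(p)=\sum_{k\ge1}c_{k1},\qquad Z(p+\Delta)-Z(p)-\psi(p)'\Delta=\sum_{k\ge2}E_\pi c_{k0},$$

and sum the geometric series. ∎

### Bounds on a Single Step

For a step $\Delta$ taken from $p$, define

$$D_1=\sum_jT_j|\Delta_j|,\qquad D_2=\sum_j\frac{T_j|\Delta_j|}{\sqrt{r_j(p)}}=\frac{t'|\Delta|}{\mu}.$$

The choice of $\gamma$ gives, on every sample path,

$$D_1\le2T\gamma\le\frac{4T\eta}{\epsilon},\qquad D_2\le\frac\eta\mu. \tag{4}$$

Let $\pi$ be the sampling law in Step 4 of the algorithm. By (2), $\pi_j\ge|\Delta_j|/(3D_1)$ and $\pi_j\ge r_j(p)/(3T_j)$. These give $\|\Delta\|_\pi^2\le3D_1^2$ and $\|\Delta\|_\pi^2\le3D_2^2$, respectively. Therefore

$$\|\Delta\|_\pi\le\sqrt3\,A\eta\le\sqrt3\,\frac\eta\mu\le\frac12. \tag{5}$$

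Since $r_j\ge1/N$ and $\eta\le\mu^2$, we also have

$$\frac{T_j|\Delta_j|}{r_j(p)}\le\sqrt N\,D_2\le\sqrt N\,\mu\le\frac1{16}. \tag{6}$$

### Proof of Lemma 2

Fix $j$, and condition on the history up to the start of a refresh of $j$. Call the period until its next refresh an *epoch*. During the epoch, $\bar r_j$ and $\theta_j$ are fixed, and $\bar r_j/2\le r_j(p)\le2\bar r_j$ whenever Steps 2–4 are executed.

Within the epoch, $\hat\psi_j$ is a running sum with one truncated term for each path used. Let $\xi_s$ be the $s$th term before truncation and $\tilde\xi_s$ the term after truncation. Let $m_s$ and $v_s$ be the conditional mean and second moment of $\xi_s$ given the past. At every execution of Step 2, the accumulated $m_s$ telescope to $\psi_j(p)$.

We bound the accumulated $v_s$ in units of

$$\bar v=\frac{C_0T_j^2}{B\bar r_j}=\frac{\bar t_j^2}{400\lambda}.$$

By Lemma 1 and (2), the refresh contributes at most $3\bar v$, whichever of the two types it is. By Lemma 1, (2) and (5), each update contributes at most

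$$\frac1{BA\eta}\cdot C_0\cdot3A^2\eta^2\cdot\frac{6T_j^2}{\bar r_j}=18A\eta\,\bar v.$$

An epoch contains at most $I\le1/(A\eta)$ updates, so $\sum_sv_s\le21\bar v$.

If $\tilde x$ is the truncation of a real number $x$ to $[-1,1]$, then $e^{\tilde x}\le1+x+x^2$. Hence, for either sign,

$$\exp\Big(\pm\frac1{\theta_j}\sum_s(\tilde\xi_s-m_s)-\frac1{\theta_j^2}\sum_sv_s\Big)$$

is a nonnegative supermartingale starting at one. By Ville's inequality, it ever exceeds $e^\lambda$ with probability at most $e^{-\lambda}$. Thus, except with probability $2e^{-\lambda}$, every execution of Step 2 in the epoch satisfies

$$|\hat\psi_j-\psi_j(p)|\le\theta_j\lambda+\frac{21\bar v}{\theta_j}=0.46\,\bar t_j\le t_j(p).$$

A union bound over $j$ and the starting iteration of the epoch gives a total failure probability of at most $2NKe^{-\lambda}=\delta$. ∎

### Proof of Lemma 3

Write $\psi=\psi(p)$ and $\hat g=(\hat\psi-t)'(p-q)$. By the Cauchy–Schwarz inequality,

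$$t'p\le\mu\sum_j\sqrt{T_jp_j}\le\mu\sqrt{NT}=\frac\epsilon{16}.$$

Since $0\le\psi-\hat\psi+t\le2t$, every $\tilde q\in\mathcal U$ satisfies

$$\psi'(p-\tilde q)\le(\hat\psi-t)'(p-\tilde q)+2t'p\le\hat g+\epsilon/8.$$

This proves the first claim.

Now suppose $\hat g>3\epsilon/4$. From $-3t\le\psi-\hat\psi-2t\le-t$ and $|q-p|\le q+p$, we get

$$(\psi-3t)'(q-p)\le-\hat g-t'q+3t'p\le-\frac\epsilon2-t'|q-p|.$$

Multiplying by $\gamma$ gives $(\psi-3t)'\Delta\le-\eta$.

By Lemma 1 and (5),

$$Z(p+\Delta)\le Z(p)+\psi'\Delta+\frac{3C_0\eta^2}{\mu^2}=Z(p)+\psi'\Delta+\frac\eta4.$$

Next apply $\sqrt{1+x}\ge1+x/2-x^2/2$, valid for $x\ge-1$, with $x=T_j\Delta_j/r_j(p)$. Using (4) and (6),

$$-6\mu\sum_j\sqrt{r_j(p+\Delta)}\le-6\mu\sum_j\sqrt{r_j(p)}-3t'\Delta+\frac{3\eta}{16}.$$

Adding the last two displays gives $F(p+\Delta)-F(p)\le-\eta+\eta/4+3\eta/16\le-\eta/2$. ∎

### Proof of Theorem 1

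We have $|Z|\le1$ and $6\mu\sum_j\sqrt{r_j}\le6\mu\sqrt{N(T+1)}\le1$. Thus $F$ varies by at most 3. Since $K\eta/2>3$, Lemmas 2 and 3 show that, with probability at least $1-\delta$, the algorithm stops at Step 2 with $g(p)\le\epsilon$.

It remains to count replications. Note that $K\eta\le8$, $A\ge1$, $K=O(B)$ and $B\ge N$.

*Full refreshes.* There are at most $2KA\eta+1$ of them, so they cost $O(AB)$.

*Updates.* These cost at most $K(BA\eta+1)=O(AB)$.

*Single-coordinate refreshes.* Consider one that ends an epoch of $j$, and let $\bar r_j$ be the stored value during that epoch. By (6), the new value of $r_j$ is at most $3\bar r_j$. Since $Br_j\ge1$, the batch size is at most $6B\min\{\bar r_j,1\}$.

During the epoch, $r_j$ moved by at least $\bar r_j/2$, and every step started from $r_j\le2\bar r_j$. Summing over the steps of the epoch,

$$\sum T_j|\Delta_j|\ge\frac{\bar r_j}2,\qquad \sum\frac{T_j|\Delta_j|}{\sqrt{r_j}}\ge\frac{\sqrt{\bar r_j}}{2\sqrt2}.$$

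So the batch size is at most $18B$ times either sum. Adding over all coordinates and epochs, the total is at most $18B$ times the sum of $D_1$ over all steps, and also at most $18B$ times the sum of $D_2$. By (4), it is at most $18BKA\eta=O(AB)$.

Finally, $AB=O(\Phi\lambda)$ and $\lambda=O(\log(2NT/(\epsilon\delta)))$. ∎

### Proof of Theorem 2

We first construct a problem with several unconstrained inputs and a noisy output. Step 5 converts it into the stated form.

#### Step 1: Parameters

Choose a large absolute constant $C_1$, and then take $C$ large in terms of $C_1$. Let $\ell=10\lceil C_1\Lambda\rceil$ and $\tau=\lfloor T/(12\Lambda)\rfloor$. Let $n$ be the largest multiple of $2\ell$ not exceeding $N/(4\Lambda)$. Put

$$H=\lceil40\tau/n\rceil+16\ell,\qquad w=\lceil\sqrt{H\ell}\,\rceil,\qquad M=\ell w.$$

Let $d$ be the largest integer with $2^{d+3}M\le\tau/(10\epsilon)$, and set

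$$c=\frac1{2^{d+3}M},\qquad J=2^d-1.$$

For large $C$, the hypotheses give $n\ge1600\ell$ and $\tau\ge680\ell^2$. It follows that

$$w\le\frac H2,\qquad\frac{2\ell H}{\tau}\le\frac1{10},\qquad1\le d\le2\Lambda,\qquad\frac{10\epsilon}\tau\le c\le\frac{20\epsilon}\tau. \tag{7}$$

Here the first two inequalities give $M\le\tau/40$, which ensures $d\ge1$.

We call a quantity *negligible* if it is at most $(NT/\epsilon)^{C'}e^{-\ell/C'}$ for an absolute constant $C'$ that does not depend on $C_1$. By choosing $C_1$ large, each of the finitely many negligible quantities below is at most $1/100$.

#### Step 2: The Objective

There are $d$ inputs, called *levels* $i=0,\dots,d-1$. Each has $n$ support points and $\tau+1$ draws. Divide each support into $\ell$ groups of equal size, and divide each group into pairs $\{j,\bar j\}$. A *key* is a set containing one point from each group.

For a count vector $a\in\mathbb R_+^n$ and a key $S$, define

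$$\varphi_j(a)=\min\big\{w,\,(a_j-\min\{a_{\bar j},H\})^+\big\},\qquad \sigma(a,S)=\sum_{j\in S}\varphi_j(a)\in[0,M],$$

$$\beta(a)=\sum_{\text{pairs }\{j,\bar j\}}\min\{a_j,a_{\bar j},H\}.$$

Draw independent uniform keys $S_1,\dots,S_J$. Key $S_v$ belongs to the level $i$ for which $2^i$ is the largest power of two dividing $v$.

Given the count vectors $a^0,\dots,a^{d-1}$ of a path, perform a binary search. For $i=d-1,\dots,0$, set

$$v_i=2^i+\sum_{i'>i}2^{i'}b_{i'},\qquad\sigma_i=\sigma(a^i,S_{v_i}),\qquad b_i=\mathbb 1\{\sigma_i\ge0.8M\}.$$

Let $i^*$ be the lowest level with $b_i=0$. Define

$$\rho_0=\sum_i\Big[(2^{i+1}-1)Mb_i+(\sigma_i-0.6M)^+\Big]+\sigma_{i^*},\qquad\rho=\rho_0+\sum_i\beta(a^i), \tag{8}$$

where $\sigma_{i^*}$ is omitted if every $b_i$ equals one.

The objective is $E_p[f]$ with $f=-c\rho$, and we write $g_f$ for its FW gap over the product of simplices. We have $0\le\rho_0\le2^{d+1}M$. By (7), $0\le c\rho\le\frac14+cd\tau\le\frac14+40\Lambda\epsilon\le\frac12$.

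We need the following monotonicity property.

> **(M)** Fix the integer counts at all levels other than $i$. Then $\rho_0$ depends on $a^i$ only through $\sigma_i$. Raising an integer value of $\sigma_i$ by one never decreases $\rho_0$. It increases $\rho_0$ by at least one if $\sigma_i\ge0.6M$ or $i^*=i$.

If $b_i$ does not change, this can be read from (8). If $b_i$ changes, the level-$i$ term gains $(2^{i+1}-1)M+1$. The lower-level terms and $\sigma_{i^*}$ together lose at most $(2^{i+1}-2)M+M$. This proves (M).

#### Step 3: The Gap Is Large until the Last Key Is Found

Fix $p$, and run the binary search on the vectors $\tau p^i$. Call a level *low* if its score $\sigma_i$ is at most $0.7M$, *high* if it is at least $0.9M$, and *intermediate* otherwise. Call $p$ *terminal* if every level is high. We claim that

$$g_f(p)\ge c\tau/3>3\epsilon\qquad\text{whenever $p$ is not terminal}. \tag{9}$$

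*Concentration.* Let $\mathcal G$ be the event that

$$\big|\min\{a^i_j,2H\}-\min\{\tau p^i_j,2H\}\big|\le w/100$$

for all $i,j$, both for the counts of the first $\tau$ draws and for those of all $\tau+1$ draws.

When $\tau p_j^i\le4H$, Bernstein's inequality bounds the probability of a violation by $2e^{-\Omega(w^2/H)}\le2e^{-\Omega(\ell)}$. When $\tau p_j^i>4H$, Chernoff's inequality bounds it by $e^{-H/2}$. Hence $\zeta=P(\mathcal G^c)$ is negligible, and so is $\zeta'=2^{d+1}M\zeta$.

The function $\varphi_j$ is unchanged when counts are capped at $2H$, and it is 1-Lipschitz in each of its two arguments. So on $\mathcal G$, each $\varphi_j$ is within $0.02w$ of its value at $\tau p^i$, and each score is within $0.02M$.

*Choice of level.* Suppose $p$ is not terminal. Let $i$ be the highest intermediate level if there is one, and otherwise the lowest low level. Let $S$ be the key examined at level $i$ in the search on the vectors $\tau p^0,\dots,\tau p^{d-1}$. On $\mathcal G$, the search on the random counts examines the same key at level $i$. Moreover, it has $\sigma_i\ge0.6M$ in the first case and $i^*=i$ in the second.

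Use only the first $\tau$ draws at level $i$, and all draws at the other levels. Let $G_j$ be the expected increase in $\rho$ when one further draw $j$ is added at level $i$. Write $G_j=G_j^0+G_j^\beta$ for the contributions of $\rho_0$ and $\beta$, and let $G_{\max}=\max_jG_j$. We drop the superscript $i$ on $p$ and $a$. By symmetry of the draws, moving level $i$ toward its best support point gives

$$g_f(p)\ge c(\tau+1)\Big(G_{\max}-\sum_jp_jG_j\Big). \tag{10}$$

*A lower bound on $G_{\max}$.* Level $i$ is not high, so some $j\in S$ has $\varphi_j(\tau p)<0.9w$. On $\mathcal G$ we then have $a_j<\min\{a_{\bar j},H\}+w$. Adding $j$ therefore raises either $\beta$ or $\sigma_i$ by one, and leaves the other unchanged. By (M),

$$G_{\max}\ge1-\zeta-\zeta'\ge0.98.$$

*The contribution of $\beta$.* We have $0\le G_j^\beta\le P(a_j<a_{\bar j})$. If $p_j\ge p_{\bar j}$, conditioning on $a_j+a_{\bar j}$ shows that $P(a_j<a_{\bar j})\le P(a_{\bar j}<a_j)$. These two probabilities sum to at most one, so the pair contributes at most $(p_j+p_{\bar j})/2$. Thus $\sum_jp_jG_j^\beta\le1/2$.

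*The contribution of $\rho_0$.* On $\mathcal G$, adding a point outside $S$ cannot raise $\sigma_i$. Neither can adding $j\in S$ with $\tau p_j>2H$, because then $a_j\ge H+w$. For all these points, (M) gives $G_j^0\le\zeta'$. The remaining points have total mass at most $2\ell H/\tau\le1/10$, and each satisfies $G_j^0\le G_j\le G_{\max}$.

Combining these estimates,

$$G_{\max}-\sum_jp_jG_j\ge0.9\cdot0.98-0.5-0.01>\frac13.$$

Together with (10) and (7), this proves (9).

#### Step 4: Terminal Points Are Hard to Find

Suppose a query at a path $x$ returns a fresh $\pm1$ variable with mean $f(x)$. Let $\sigma(x,S_v)$ be the score of $S_v$ on the counts of $x$ at the level of $v$. Say that $x$ *hits* $v$ if $\sigma(x,S_v)>0.6M$.

*A fixed path rarely hits a random key.* If $\varphi_j(a)>0$, then $a_j>a_{\bar j}$ or $a_j>H$. At most $n/2$ points satisfy the first condition, and at most $2\tau/H\le n/20$ satisfy the second. So for fixed $x$ and uniform $S_v$, the mean score is at most $0.55M$. The score is a sum of $\ell$ independent terms in $[0,w]$, and at most $\min\{n,2\tau\}$ points have $\varphi_j(a)>0$. Hoeffding's inequality and a second-moment bound give

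$$P(x\text{ hits }v)\le e^{-\ell/200},\qquad\operatorname{Var}\sigma(x,S_v)\le V:=\ell w^2\min\{1,2\tau/n\}. \tag{11}$$

*Information before a hit.* For $1\le k\le J$, define $\rho^{(k)}$ as in (8), with one change: whenever $v_i\ge k$, set $b_i=0$ and omit $(\sigma_i-0.6M)^+$. If $x$ hits none of $k,\dots,J$, then $\rho(x)=\rho^{(k)}(x)$.

In the modified search, $\sum_i2^ib_i$ is either zero or equals $v_i$ at the lowest level with $b_i=1$. It is therefore less than $k$, and $v_{i^*}=1+\sum_i2^ib_i\le k$. Consequently

$$\rho^{(k)}(x)=\alpha_k(x)+\chi_k(x)\,\sigma(x,S_k), \tag{12}$$

where $\alpha_k(x)$ and $\chi_k(x)\in\{0,1\}$ depend only on $x$ and $S_1,\dots,S_{k-1}$. The value of $-c\rho^{(k)}$ stays in $[-1/2,0]$ if the score in (12) is replaced by any number in $[0,M]$.

*An idealized experiment.* Put

$$Q=\Big\lfloor\frac1{600c^2V}\Big\rfloor,\qquad W_0=\frac{J}{1200c^2V}.$$

Consider an algorithm making at most $W\le W_0-2$ queries. Append one query drawn from its output distribution. If the output is terminal, this query hits $J$ with probability at least $1-\zeta$, by Step 3.

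Run the extended algorithm in stages $k=1,\dots,J$. In stage $k$, a query that does not hit $k$ is answered with mean $-c\rho^{(k)}(x)$. A query that hits $k$ ends the stage and is passed, unanswered, to stage $k+1$. The experiment ends when stage $J$ ends or the queries run out.

Until stage $v-1$ ends, the experiment is independent of $S_v$. By (11), the probability that some query hits some $v$ during an earlier stage is at most $J(W+1)e^{-\ell/200}$, which is negligible. Outside this event, we can couple the idealized and real experiments so that they agree. A real hit of $J$ then requires all $J$ stages to be completed.

*The length of a stage.* Call a stage *short* if it is completed after at most $Q$ answers. Condition on the algorithm's random seed, the history at the start of stage $k$, and $S_1,\dots,S_{k-1}$. The key $S_k$ is still uniform.

Let $P_S$ be the law of the next $Q$ answers when they are generated from (12) with $S_k=S$, regardless of hits. If the algorithm stops earlier, pad its queries arbitrarily. Let $P_0$ be the corresponding law when the score in (12) is replaced by its average over $S$.

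For $\pm1$ variables with means $x,y\in[-1/2,0]$, the Kullback–Leibler divergence is at most $(x-y)^2/(1-y^2)\le\frac43(x-y)^2$. Under $P_0$, the queries are independent of $S$. The chain rule and (11) therefore give

$$E_S\,\mathrm{KL}(P_0\|P_S)\le\tfrac43c^2QV\le\tfrac1{450}.$$

By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/30$. The stage is short only if one of its first $Q+1$ queries hits $k$. Using (11) under $P_0$,

$$P(\text{stage $k$ is short})\le\frac1{30}+(Q+1)e^{-\ell/200}\le\frac1{20},$$

since the second term is negligible.

By Markov's inequality, the probability that at least $J/2$ stages are short is at most $1/10$. Otherwise, completing all stages takes at least $J(Q+1)/2\ge W_0>W+1$ answers, which is impossible. We conclude that

$$P(\text{the output is terminal})\le0.12. \tag{13}$$

*The size of $W_0$.* We have $J\ge1/(16Mc)$, $c\le20\epsilon/\tau$ and $w^2=O(\ell^2\max\{1,\tau/n\})$. Hence

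$$W_0=\Omega\Big(\frac{\tau^3}{\epsilon^3\ell^2w^3\min\{1,\tau/n\}}\Big)=\Omega\Big(\frac{\min\{n\tau^2,(n\tau)^{3/2}\}}{\epsilon^3\ell^5}\Big)=\Omega\Big(\frac{\Phi}{\Lambda^8}\Big).$$

For large $C$, the budget in the theorem is thus at most $W_0-2$.

#### Step 5: A Deterministic Output and a Single Input

Add a block of two equally likely support points, whose $\tau+1$ draws form a string $\omega$. Given the keys, choose a table of independent values $\tilde h(x,\omega)\in\{-1,1\}$ with means $f(x)$. Let $\tilde f(x)$ be the average of this table over the $2^{\tau+1}$ strings.

By Hoeffding's inequality and a union bound over $x$,

$$P\Big(\max_x|\tilde f(x)-f(x)|>\frac\epsilon{2T}\Big)\le2N^T\exp\Big(-\frac{2^{\tau+1}\epsilon^2}{8T^2}\Big)\le\frac1{100}, \tag{14}$$

because $\tau\ge\ell$ and $C_1$ is large. Along any feasible direction, the derivative of $E_p[\tilde f-f]$ is a sum of at most $T$ differences of expectations of $\tilde f-f$. So outside the event in (14), $|g_{\tilde f}-g_f|\le\epsilon$ everywhere.

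Now merge the $d+1$ blocks into one support, which has $dn+2\le N$ points. Let $\mathcal U$ require each block to have mass $1/(d+1)$, and require the two added points to have equal mass. These are moment constraints on indicator functions.

Use $2(d+1)(\tau+1)\le T$ draws. If every block receives at least $\tau+1$ draws, let $h$ be the table entry determined by the first $\tau+1$ draws in each block. Otherwise let $h=0$.

The probability $\kappa$ of the first case is the same for all $p\in\mathcal U$. By Chernoff's inequality,

$$\kappa\ge1-(d+1)e^{-(\tau+1)/4}\ge\frac12.$$

The conditional distributions on the $d$ levels identify $\mathcal U$ affinely with the product of simplices. Under this identification, $Z=\kappa E[\tilde f]$ and $g=\kappa g_{\tilde f}$. Outside the event in (14), $g(p)\le\epsilon$ therefore implies $g_f(p)\le3\epsilon$. By (9), $p$ is then terminal.

Finally, given the keys, a previously unread table entry is a fresh $\pm1$ variable with mean $f(x)$. Any algorithm for $h$ can thus be simulated in the model of Step 4, with no additional queries and with the same joint law of keys and output. By (13) and (14), its success probability, averaged over $h$, is at most $0.13$. Some fixed $h$ therefore gives success probability at most $1/4$. ∎

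### Proof of Theorem 3

We first show that the linear subproblem has a unique solution for every $\xi$ in the interior of the ball in Assumption 2(b). Let $q$ be any solution at $\xi$, and let $u$ be any vector. For small $s>0$, optimality at $\xi$ and at $\xi+su$ gives $(v(\xi+su)-q)'u\le0$. Letting $s\downarrow0$ yields $(v(\xi)-q)'u\le0$ for all $u$, so $q=v(\xi)$. Since $g(p^*)=0$, it follows that $v(\psi(p^*))=p^*$.

By continuity of $v$ and $\psi$, there is a neighborhood $\mathcal N$ of $\psi(p^*)$, inside that ball, on which $\|\psi(v(\xi))-\xi\|_2<c_*$. Take $\xi\in\mathcal N$ and $p=v(\xi)$. Because $\xi'(p-q(p))\le0$, Assumption 2(c) gives

$$c_*\|p-q(p)\|_2\le g(p)\le(\psi(p)-\xi)'(p-q(p))\le\|\psi(p)-\xi\|_2\,\|p-q(p)\|_2.$$

This forces $p=q(p)$. Hence $g(p)=0$, and $p=p^*$ by Assumption 2(a). So $p^*$ is the unique subproblem solution for every $\xi\in\mathcal N$.

On the event of Lemma 2, the algorithm stops at a point $p$ with $g(p)\le\epsilon$. By compactness and Assumption 2(a), all such points approach $p^*$ uniformly as $\epsilon\to0$. The final coefficient vector also satisfies

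$$|\hat\psi_j-t_j-\psi_j(p)|\le2t_j\le\epsilon\sqrt T/8\qquad\text{for all }j.$$

It therefore lies in $\mathcal N$ once $\epsilon$ is small enough, and then $q=p^*$.

For the stated choices of $\epsilon$ and $\delta$, Theorem 1 bounds the number of replications by $O(W/\log W)$, with $N$ and $T$ fixed. This is at most $W$ for all sufficiently large $W$. ∎
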